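\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rbar}{\overline R}
\newcommand{\eps}{\varepsilon}
\newcommand{\uDef}{\underline{\mathit{Def}}}
\newcommand{\Dpar}{\uDef^{\,\mathit{es}}_{\,\Rbar\leftarrow P}}
\newcommand{\Dsec}{\uDef^{\,\mathit{es,sec}}_{\,R}}
\newcommand{\Deq}{\uDef^{\,\mathit{es}}_{\,R}}
\newcommand{\Ies}{I^{\mathit{es}}}
\newcommand{\Ties}{T^{1,\mathit{es}}}
\newcommand{\Cwes}{C^{\mathit{wes}}_\eta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\ef}{ef}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
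\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Equisingular Deformations by Linear Equations]
{Equisingular Deformations of Plane Curves\\ by Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothness theorems of Campillo, Greuel and
Lossen for equisingular deformations of a plane curve singularity in any
characteristic. Once the positions of the infinitely near points are taken as
unknowns, equisingularity is a system of independent linear conditions on the
equation of the curve. This yields the smooth semiuniversal equisingular
deformation of the parametrization. It also yields the whole theorem on the
weak equisingularity stratum, with its smooth purely inseparable cover and its
dimension.

For equisingular deformations of the equation we prove unobstructedness in
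every characteristic. A semiuniversal one, with smooth base, exists in good
characteristic if the section is kept, and in characteristic zero also without
it. Examples show that neither restriction can be dropped, so this part of the
original statement needs a correction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge0$ and let
$R=P/\langle f\rangle$, $P=K[[x,y]]$, be a reduced plane curve singularity.
Campillo, Greuel and Lossen \cite{CGL} call a deformation of the
parametrization of $R$ \emph{equisingular} if it is equimultiple at all
infinitely near points. They show that such deformations have a semiuniversal
object with smooth base, and they carry this over to deformations of the
equation. Their deepest result, \cite[Theorem 6.2]{CGL}, starts from any
deformation $\eta$ of the equation, with section, over a ring $C$. It provides
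a universal $C$-algebra $C_\eta$ over which $\eta$ acquires an equisingular
parametrization. This algebra is finite and purely inseparable over the image
of $C$, which defines the \emph{weak equisingularity stratum}. If $\eta$ is
versal, $C_\eta$ is regular and its dimension can be read off from the
resolution of $R$.

The proof in \cite[Sections 7 and 8]{CGL} carries a versality property through
each blow-up. This requires a theory of equipolygonal deformations, with Newton
polygons, adapted Jacobian ideals, a splitting into tangential components, and
standard basis computations in several cases. The survey \cite{G1} refers to
that proof, and we know of no other. In characteristic zero the smoothness of
the stratum is due to Wahl \cite{Wa}, who deforms divisors on the resolution. A
complex analytic proof by parametrizations is in \cite{GLS}.

Here we use versality once, before any blow-up. We attach one unknown to each
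free infinitely near point of a resolution, and call the tuple of unknowns $w$.
That a deformation $F$ of $f$ has the right multiplicities at the displaced
points is a system $L_wF=0$ of $N$ equations, linear in $F$. Its solutions $w$
are the equisingular parametrizations of $F$ (Proposition \ref{prop:dict}), so
$C_\eta=C[[w]]/\langle L_wF\rangle$. The equations are linearly independent
(Proposition \ref{prop:indep}). Hence we can add $N$ parameters $s$ to $F$ and
solve for them. If $\eta$ is versal, adding parameters only multiplies
everything by a smooth factor, and so
\[
C_\eta[[s]]\cong C[[w]] .
\]
This gives regularity and dimension together. Theorem \ref{thm:weak} contains
all assertions of \cite[Theorem 6.2]{CGL}, and its proof needs only Sections
\ref{sec:def} and \ref{sec:lin}. These in turn use only embedded resolution of
plane curves and elementary local algebra, chiefly the Weierstrass theorems.

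The same linear system shows that equisingular deformations are unobstructed.
We deduce the smoothness theorems for the parametrization (Theorem
\ref{thm:par}) and for the equation (Theorem \ref{thm:eq}). Our statements
differ from \cite[Theorems 3.1 and 4.2]{CGL} at two places, where the
original ones are false. First, the family that is linear in a given basis of
the equisingular tangent space need not be equisingular (Example
\ref{ex:lin}). It becomes so after adding terms of higher order. Second, in
positive characteristic the equisingular deformations of the equation need not
have a semiuniversal object (Examples \ref{ex:bad} and \ref{ex:sec}). All
references to \cite{CGL} are to the arXiv version. We do not treat its further
topics, such as openness of versality and the exact sequences of tangent
spaces.

Most ingredients have earlier sources, although we prove what we use. Imposing
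multiplicities through virtual transforms goes back to Enriques (see
\cite{Ca}), and the independence of the conditions is a case of the formula of
Hoskin and Deligne \cite{Ho,De}. The reduction to polynomials of small degree
in our proof of it is also used by de Jong \cite[Section 4]{dJ}. Spaces of
moving clusters were studied by Ro\'e \cite{Ro} and by Kleiman and Piene
\cite{KP}, who map them universally injectively to the Hilbert scheme. Over the
complex numbers, Greuel \cite{G2} fibres the equisingular stratum over such a
space, with linear fibres. Building a parametrization backwards from the
resolution is the principle of Campillo's Hamburger--Noether expansions over
rings \cite{C2}. From \cite{CGL} we keep three ideas: the equation as a
determinant, the extraction of $p$-th power roots from the tangent cone, and a
first order argument in good characteristic. What we add is the direct
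identification in Proposition \ref{prop:dict}, over non-reduced bases too, and
the displayed isomorphism. They replace the equipolygonal theory.

\section{Deformations of the Parametrization and of the Equation}
\label{sec:def}

This section recalls the definitions of \cite{CGL} in coordinates and finds the
equation of an equimultiple parametrization.

Let $\varphi_i:P\to K[[t]]$, $i=1,\dots,r$, be primitive parametrizations of the
branches of $R$. Let $m_i$ be their multiplicities, so that
$m=\ord f=\sum m_i$. The characteristic is \emph{good} if it divides no $m_i$.
Base rings belong to the category $\cA$ of complete Noetherian local
$K$-algebras with residue field $K$.

Sections can always be moved to the origin. So a \emph{deformation of the
equation with section} over $A\in\cA$ is given by a lift
$F\in\langle x,y\rangle A[[x,y]]$ of $f$, up to a unit. A \emph{deformation of
the parametrization} is a tuple $\Phi$ of $A$-algebra maps
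$\Phi_i:A[[x,y]]\to A[[t]]$ which lift the $\varphi_i$ and send $x,y$ into
$\langle t\rangle$. Isomorphisms are given by \emph{coordinate changes} of
$A[[x,y]]$ and \emph{reparametrizations} of each copy of $A[[t]]$. Both are
$A$-automorphisms which fix the origin and are the identity modulo $\fm_A$.

A deformation $\xi$ over $B$ is \emph{versal} if, for every surjection
$\widetilde A\to A$ and every deformation $\theta$ over $\widetilde A$, each map
$B\to A$ that induces $\theta|_A$ from $\xi$ lifts to a map
$B\to\widetilde A$ that induces $\theta$. It is \emph{semiuniversal} if moreover
the tangent map of the lift is unique. A class of deformations is
\emph{unobstructed} if its members lift within the class along all surjections.
In that case every versal base $B$ is regular. Indeed, write $B=K[[T]]/I$ with
$I\subset\langle T\rangle^2$ and lift $\xi$ to $K[[T]]$. Versality gives a right
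inverse $B\to K[[T]]$ of the projection. It is onto on cotangent spaces, hence
onto, so $I=0$.

Each infinitely near point $Q$ on $R$ is identified with its complete local ring
$K[[x_Q,y_Q]]$, starting from $(x_P,y_P)=(x,y)$. Let $S$ be a point on $R$ that
is \emph{consecutive} to $Q$, that is, in its first neighbourhood. Put
$(u,v)=(y_Q,x_Q)$ if $S$ is the direction of the curve $x_Q=0$, and
$(u,v)=(x_Q,y_Q)$ otherwise. The coordinates at $S$ are given by
\[
u=x_S,\qquad v=x_S(y_S+\beta_S),\qquad \beta_S\in K .
\]
The letters $Q,S,u,v$ will always be related in this way. A coordinate is
\emph{exceptional} if it defines a component of the exceptional curve. Thus $x_S$
is always exceptional, and $y_S$ is exceptional exactly when $v$ is exceptional
and $\beta_S=0$. In the latter case $S$ is a \emph{satellite}. All other points,
including $P$, are \emph{free}.

The strict transforms are $R_Q=Q/\langle f_Q\rangle$, where $f_P=f$,
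$m_Q=\ord f_Q$ and $f_S=f_Q/x_S^{m_Q}$. Let $\Lambda_Q$ be the set of branches
through $Q$ and $m_{Q,i}$ the multiplicity of the $i$-th branch at $Q$. For
$i\in\Lambda_S$ we have $\ord\varphi_i(u)=m_{Q,i}$.

We call a series in $A[[t]]$ \emph{pure} if it is $t^k$ times a unit. It is then
a non-zerodivisor, and $k$ is its order modulo $\fm_A$.

\begin{definition}\label{def:es}
A deformation $\Phi$ of the parametrization of $R_Q$ is \emph{equimultiple} if
$t^{m_{Q,i}}$ divides $\Phi_i(x_Q)$ and $\Phi_i(y_Q)$ for all $i\in\Lambda_Q$.
For $i\in\Lambda_S$ the series $\Phi_i(u)$ is then pure and divides $\Phi_i(v)$.
Suppose that the constant term of the quotient is the same for all
$i\in\Lambda_S$, and write it as $\beta_S+w_S$ with $w_S\in\fm_A$. Then the
substitution
\begin{equation}\label{eq:blowup}
u=x_S,\qquad v=x_S(y_S+\beta_S+w_S)
\end{equation}
extends these $\Phi_i$ uniquely to a deformation of the parametrization of
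$R_S$, which we denote by the same letters. A deformation of the parametrization
of $R$ is \emph{equisingular} if this process continues through all infinitely
near points on $R$.
\end{definition}

\begin{remark}\label{rem:es}
Formula \eqref{eq:blowup} is the blow-up of the section at $Q$, centred at the
section common to the branches through $S$. So this is
\cite[Definition 2.6]{CGL}, and it is invariant under isomorphisms. From a point
where $R_Q$ is smooth onwards there is no condition. Each step asks for
equalities between coefficients. Hence equisingularity and the $w_S$ are
compatible with base change, and equisingularity can be tested after any family
of base changes $A\to A_k$ whose kernels intersect in zero.
\end{remark}

\begin{lemma}\label{lem:eq}
Let $\Phi$ be an equimultiple deformation of the parametrization of $R$, and let
$a_i,b_i$ be the coefficients of $t^{m_i}$ in $\Phi_i(x),\Phi_i(y)$. Then
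$\ker\Phi=\bigcap\ker\Phi_i$ contains a lift $F$ of $f$. Every such $F$ generates
$\ker\Phi$ and lies in $\langle x,y\rangle^m$, and its part of degree $m$ is a
unit times $\prod_i(a_iy-b_ix)^{m_i}$.
\end{lemma}

\begin{proof}
After a linear change over $K$, all $a_i$ are units. Then
$\Rbar_A=\bigoplus_iA[[t]]$ is free of rank $m$ over $A[[x]]$, with basis
$1,t,\dots,t^{m_i-1}$ in the $i$-th summand. Let $Z$ be the matrix of
multiplication by $(\Phi_i(y)/\Phi_i(x))_i$, and put
\[
W=\det(y-xZ)\in\langle x,y\rangle^m .
\]
By Cayley--Hamilton, $\Phi(W)=0$. Modulo $x$ the matrix $Z$ is triangular with
diagonal entries $b_i/a_i$, so $W$ has the asserted part of degree $m$. Modulo
$\fm_A$, $W$ is a multiple of $f$ of order $m$, hence a unit times $f$.

The elements $1,y,\dots,y^{m-1}$ form an $A[[x]]$-basis of
$A[[x,y]]/\langle W\rangle$. The map from this module to $\Rbar_A$ is injective
modulo $\fm_A$. So its determinant is non-zero modulo $\fm_A$, and is therefore a
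non-zerodivisor of $A[[x]]$. Thus $\ker\Phi=\langle W\rangle$, and the lifts of
$f$ in this ideal are unit multiples of $W$.
\end{proof}

An \emph{equisingular parametrization of $F$} is an equisingular $\Phi$ with
$\Phi(F)=0$. If there is one, $F$ is called \emph{equisingular}.

\section{Linear Equations for Equisingularity}\label{sec:lin}

We now write down the linear system, identify its solutions, and show that it has
maximal rank.

A point $Q\ne P$ is \emph{essential} if the reduced total transform of $R$ at $Q$
is not a node, and $P$ is essential if $R$ is singular. Let $\Ess(R)$ be the set
of essential points and $\ef_R$ the number of free ones. By embedded resolution
(see \cite{C1}), $\Ess(R)$ is finite. Let $Q_i$ be the first non-essential point
after $P$ on the $i$-th branch. It is free, and $R_{Q_i}$ is smooth and
transversal to $x_{Q_i}=0$. We may therefore choose the parameter $t$ so that
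$\varphi_i(x_{Q_i})=t$.

Let $\cT$ consist of the $Q_i$ and all points preceding them. Let $e$ be the
number of free points of $\cT$ other than $P$, and put
$N=\sum_{Q\in\cT}\binom{m_Q+1}2-1$. The set $\cT$ contains $\Ess(R)$, and its
other points are free of multiplicity one. Hence
\begin{equation}\label{eq:con}
N-e=\sum_{Q\in\Ess(R)}\frac{m_Q(m_Q+1)}2-\ef_R=:\con_R .
\end{equation}

Let $w\in\fm_A^{\oplus e}$ have one entry $w_S$ for each free $S\neq P$ in $\cT$,
and put $w_S=0$ at satellites. For $G\in A[[x,y]]$ define the \emph{virtual
transforms} $G_Q\in A[[x_Q,y_Q]]$, $Q\in\cT$, by
\[
G_P=G,\qquad G_S=(G_Q-j_QG)/x_S^{m_Q}.
\]
Here $j_QG$ is the part of $G_Q$ of degree less than $m_Q$, and we substitute
\eqref{eq:blowup}. For $G\in\langle x,y\rangle$ let $L_wG\in A^N$ list the
coefficients of all the $j_QG$, omitting the constant term of $G$. The map $L_w$
is $A$-linear. It involves only finitely many coefficients of $G$, and its matrix
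entries are fixed polynomials in $w$. The virtual transforms of $f$ for $w=0$ are
its strict transforms, so $L_0f=0$.

\begin{proposition}\label{prop:dict}
Let $F\in\langle x,y\rangle A[[x,y]]$ lift $f$. Then $\Phi\mapsto(w_S)$ is a
bijection from the equisingular parametrizations of $F$, taken up to
reparametrization, to the solutions $w\in\fm_A^{\oplus e}$ of $L_wF=0$. It
commutes with base change.
\end{proposition}

\begin{proof}
Let $\Phi$ be an equisingular parametrization of $F$. Reparametrization does not
change the $w_S$. We show by ascending induction that $\Phi_i$ sends exceptional
coordinates to pure series and that $w_S=0$ at satellites. We know that
$\Phi_i(x_S)=\Phi_i(u)$ is pure. If $S$ is a satellite, then $\Phi_i(v)$ is pure
by induction. So $\Phi_i(y_S)+w_S=\Phi_i(v)/\Phi_i(u)$ is pure of positive order,
which gives $w_S=0$ and the purity of $\Phi_i(y_S)$.

Next suppose that $\Phi_i(F_Q)=0$ for all $i\in\Lambda_Q$, as holds for $Q=P$.
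Lemma \ref{lem:eq}, applied to $R_Q$, gives $j_QF=0$. Hence
$F_Q=x_S^{m_Q}F_S$, and $\Phi_i(F_S)=0$ for $i\in\Lambda_S$. By induction,
$L_wF=0$.

A reparametrization achieves $\Phi_i(x_{Q_i})=t$. The series $F_{Q_i}$ has no
constant term, and its coefficient of $y_{Q_i}$ is a unit. So there is a unique
$h_i\in tA[[t]]$ with $F_{Q_i}(t,h_i)=0$, and we must have
\begin{equation}\label{eq:leaf}
\Phi_i(x_{Q_i})=t,\qquad \Phi_i(y_{Q_i})=h_i .
\end{equation}
Together with \eqref{eq:blowup} this determines $\Phi$ from $w$, which proves
injectivity.

Conversely, let $L_wF=0$, and define $\Phi$ by \eqref{eq:leaf} and
\eqref{eq:blowup}. It lifts $\varphi$, and it kills $F$ because $F_{Q_i}$ divides
$F$. Again $\Phi_i$ sends exceptional coordinates to pure series, now by
descending induction along the $i$-th branch. This is clear at $Q_i$. If it holds
at $S$, then $\Phi_i(u)=\Phi_i(x_S)$ is pure. If $v$ is exceptional, then
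$y_S+\beta_S+w_S$ is either a unit or the exceptional coordinate $y_S$, so
$\Phi_i(v)$ is pure too. At each step the pure series $\Phi_i(u)$ divides
$\Phi_i(v)$, and the quotient has constant term $\beta_S+w_S$. Thus $\Phi$ is
equisingular and has the given $w$.
\end{proof}

\begin{proposition}\label{prop:indep}
There are polynomials $g_1,\dots,g_N\in\langle x,y\rangle$ such that the matrix
$M(w)$ with columns $L_wg_j$ satisfies $M(0)=1$. Hence, for every
$F\in\langle x,y\rangle A[[x,y]]$, $w\in\fm_A^{\oplus e}$ and $s\in A^N$,
\begin{equation}\label{eq:solve}
L_w\Bigl(F+\sum_j s_jg_j\Bigr)=0\iff s=-M(w)^{-1}L_wF .
\end{equation}
\end{proposition}

\begin{proof}
We have to show that $L_0$ is surjective over $K$. For $Q\in\cT$ and $G\in Q$,
form the virtual transforms starting at $Q$, with $w=0$. Let $L^QG$ list all the
parts of low degree that are removed, at $Q$ and at the later points of $\cT$.
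The map $L^Q$ kills the multiples of $f_Q$, so it factors through $R_Q$. We prove
by descending induction that it is surjective. The part of $G$ of degree less
than $n=m_Q$ can be chosen freely. So it suffices to see that
\[
\fm_Q^{\,n}\longrightarrow\prod_SR_S,\qquad G\longmapsto(G/x_S^{\,n})_S ,
\]
is surjective, where $S$ runs over the points on $R$ consecutive to $Q$.

Choose linear coordinates $k,\ell$ at $Q$ with $\ell=0$ transversal to $R_Q$.
Since $\ell/x_S$ is a unit of $S$, we may divide by $\ell^n$ instead of $x_S^n$.
Up to a unit, $f_Q$ is a Weierstrass polynomial of degree $n$ in $k$. Its
quotient by $\ell^n$ is a monic polynomial $f'\in K[[\ell]][z]$ of degree $n$ in
$z=k/\ell$. By Hensel's lemma, $\prod_SR_S=K[[\ell]][z]/\langle f'\rangle$. This
ring is generated as a $K[[\ell]]$-module by the elements
$z^j=k^j\ell^{\,n-j}/\ell^n$ with $j<n$.
\end{proof}

For a deformation with section $\eta$ over $C\in\cA$, given by $F$, we regard the
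$e$ entries of $w$ as indeterminates and put
\begin{equation}\label{eq:Ceta}
C_\eta=C[[w]]/\langle L_wF\rangle .
\end{equation}
Let $A\in\cA$ be a $C$-algebra. By Proposition \ref{prop:dict}, the $C$-algebra
maps $C_\eta\to A$ correspond to the equisingular parametrizations of $F$ over
$A$, up to reparametrization.

\begin{lemma}\label{lem:good}
In good characteristic, $C\to C_\eta$ is surjective.
\end{lemma}

\begin{proof}
Let $C$ act on $K[\eps]$, $\eps^2=0$, through $K$. It suffices to show that there
is only one $C$-algebra map $C_\eta\to K[\eps]$, since then $C\to C_\eta$ is onto
on cotangent spaces. So let $(x_i+\eps a_i,\,y_i+\eps b_i)_i$ be an equisingular
parametrization of $f$. Fix $i$, and assume by symmetry that $\ord x_i=m_i$. Then
$\ord\dot x_i=m_i-1<\ord a_i$, and the reparametrization
$t\mapsto t-\eps a_i/\dot x_i$ makes $a_i=0$. It follows that
$b_i\,\varphi_i(f_y)=0$. The equation $f_i$ of the branch contains the monomial
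$y^{m_i}$, so $\partial f_i/\partial y$ has order $m_i-1$ and is not divisible by
$f_i$. As $f$ is reduced, $\varphi_i(f_y)\ne0$, and so $b_i=0$.
\end{proof}

\section{The Semiuniversal Equisingular Parametrization}\label{sec:par}

In this section we derive the smoothness theorem for the functor $\Dpar$ of
isomorphism classes of equisingular deformations of the parametrization.

We identify $\Phi$ with the tuple $(\Phi_i(x),\Phi_i(y))_i$. Let $\Ies$ be the
set of $\nu\in(tK[[t]])^{2r}$ for which $\varphi+\eps\nu$ is equisingular. If
$\nu_1,\dots,\nu_k\in\Ies$, then $\varphi+\sum T_j\nu_j$ is equisingular modulo
$\langle T\rangle^2$, by Remark \ref{rem:es}. In particular $\Ies$ is a vector
space. The tangent space of $\Dpar$ is $\Ties=\Ies/I^0$, where $I^0$ consists of
the vectors produced by coordinate changes and reparametrizations over $K[\eps]$.
It has finite dimension, because $R$ has finite codimension in its normalization.

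\begin{theorem}\label{thm:par}
In any characteristic the following hold.
\begin{enumerate}
\item Every equisingular deformation of the parametrization lifts to an
equisingular one along every surjection in $\cA$.
\item An equisingular $\Phi$ over $K[[T_1,\dots,T_k]]$ is versal (resp.\
semiuniversal) for $\Dpar$ if and only if the vectors
$\nu_j=\partial\Phi/\partial T_j|_{T=0}$ generate (resp.\ form a basis of)
$\Ties$.
\item For any $\nu_1,\dots,\nu_k\in\Ies$ there is an equisingular $\Phi$ over
$K[[T]]$ congruent to $\varphi+\sum T_j\nu_j$ modulo $\langle T\rangle^2$.
\end{enumerate}
Hence $\Dpar$ has a semiuniversal object, whose base is smooth of dimension
$\dim_K\Ties$.
\end{theorem}

\begin{proof}
Let $\widetilde A\to A$ be a surjection with kernel $J$.

(1) An equisingular $\Phi$ over $A$ gives $F$ and $w$ with $L_wF=0$. Lift both
arbitrarily to $\widetilde A$ and correct the lift of $F$ by \eqref{eq:solve}.
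The correction has coefficients in $J$. Proposition \ref{prop:dict} now gives an
equisingular deformation over $\widetilde A$ that reduces to a reparametrization
of $\Phi$, and reparametrizations lift.

(2) This is the usual argument with small extensions, as in \cite{Sch} and
\cite[Section 3]{CGL}. Necessity is seen over $K[\eps]$. For sufficiency, let
$\Theta$ be equisingular over $\widetilde A$, and let
$\Theta|_A=\gamma\cdot\psi\Phi$ for a map $\psi:K[[T]]\to A$ and an isomorphism
$\gamma$. We claim that $\psi$ and $\gamma$ have lifts with
$\Theta=\widetilde\gamma\cdot\widetilde\psi\Phi$. Since
$\widetilde A=\varprojlim\widetilde A/\fm_{\widetilde A}^nJ$, we may proceed in
steps and assume that $J=K\eps$ has length one.

For arbitrary lifts we have
$\Theta=\widetilde\gamma\cdot\widetilde\psi\Phi+\eps\nu$. By Remark
\ref{rem:es}, the pair $(\widetilde\gamma\cdot\widetilde\psi\Phi,\Theta)$ is
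equisingular over $\widetilde A\times_A\widetilde A$. The base change
$(a,a+\eps c)\mapsto(a\bmod\fm_{\widetilde A})+\eps c$ to $K[\eps]$ shows that
$\nu\in\Ies$. Write $\nu=\sum c_j\nu_j+\nu_0$ with $\nu_0\in I^0$. Add $\eps c_j$
to $\widetilde\psi(T_j)$, and compose $\widetilde\gamma$ with the infinitesimal
isomorphism that produces $\eps\nu_0$. This proves the claim. If the $\nu_j$ are
independent in $\Ties$, then $\Theta$ determines the tangent map of
$\widetilde\psi$.

(3) Apply (1) to $K[[T]]\to K[[T]]/\langle T\rangle^2$.
\end{proof}

\begin{example}\label{ex:lin}
The terms of higher order in (3) are needed, contrary to
\cite[Theorem 3.1\,(1),\,(3)]{CGL}. Let $\varphi=(t^3,t^7)$ and $p\ne3$. After a
reparametrization, an equisingular deformation over $K[\eps]$ reads
$(t^3,t^7+\eps b)$ with $b\in Kt^3+t^6K[[t]]$. So $\Ties$ is spanned by
$(0,t^8)$ and $(0,t^{11})$.

Now let $p=0$. The second vector is trivial, since $t^5\dot\varphi=(3t^7,7t^{11})$.
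The first is not, since it changes $f=y^3-x^7$ by $-3\eps x^5y$, and $x^5y$ is not
in the Tjurina ideal $\langle x^6,y^2\rangle$. Hence $(t^4,t^3)$, which is
congruent to $(0,-\frac73t^8)$ modulo $I^0$, is a basis of $\Ties$. For the linear
family $(t^3+Tt^4,\,t^7+Tt^3)$ the quotient of the two entries is
$T-T^2t+\cdots$. The strict transform of $R$ has multiplicity $3$, so this family
is not equisingular.
\end{example}

\section{Semiuniversality for the Equation}\label{sec:eq}

Next we pass to the functor $\Dsec$ of isomorphism classes of equisingular $F$.
Allowing isomorphisms that move the origin gives the functor $\Deq$ of
equisingular deformations without section. By Lemma \ref{lem:eq} there are natural
surjections $\Dpar\to\Dsec\to\Deq$.

\begin{theorem}\label{thm:eq}
\leavevmode
\begin{enumerate}
\item In any characteristic, $\Dsec$ and $\Deq$ are unobstructed, so every versal
object has a smooth base. All their objects are induced from one equisingular
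deformation with smooth base.
\item In good characteristic, $\Dpar\cong\Dsec$. Thus $\Dsec$ has a semiuniversal
object with smooth base of dimension $\dim_K\Ties$. In suitable coordinates it is
given by a polynomial in $x$, $y$ and the parameters.
\item If $p=0$, then also $\Dsec\cong\Deq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:par}.

(2) By Lemma \ref{lem:good}, each $F$ has at most one equisingular parametrization
up to reparametrization. This gives the isomorphism. A series with finite Tjurina
number is contact equivalent to its jets of high order \cite{BGM}, so we may assume
that $f$ is a polynomial. Represent a basis of the tangent space by deformations
$f+\eps k_j$, with solutions $w=\eps c_j$. After truncation at a high order, the
$k_j$ are polynomials. Apply \eqref{eq:solve} to $F=f+\sum T_jk_j$ and
$w=\sum T_jc_j$. The resulting $s$ vanishes modulo $\langle T\rangle^2$, so
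$F+\sum s_jg_j$ is semiuniversal by Theorem \ref{thm:par}\,(2). Its product with
the unit $\det M(w)$ is a polynomial.

(3) We may assume that $R$ is singular. It suffices to show that $a=b=0$ whenever
$F(x,y)$ and $F(x+a,y+b)$ are both equisingular, with $a,b\in\fm_A$. Following
Zariski \cite{Za} we use the discriminant. Choose both coordinate axes transversal
to $R$, and normalize the parametrization of $F$ by \eqref{eq:leaf}. In the
coordinates $x',y'$ at $Q_i$ we have $F=E\cdot(y'-h_i(x'))$ and
$dx\wedge dy=E'\,dx'\wedge dy'$. Here $E$ and $E'$ are products of units and of
exceptional coordinates at points of the branch. The identity
$F_y\,dx\wedge dy=dx\wedge dF$ gives
\[
\Phi_i(E')\,\Phi_i(F_y)=\Phi_i(E)\,\frac{d\,\Phi_i(x)}{dt},
\]
so $\Phi_i(F_y)$ is pure.

Let $D(x)$ be the determinant of multiplication by $F_y$ on the $A[[x]]$-module
$A[[x,y]]/\langle F\rangle$. By the proof of Lemma \ref{lem:eq} it can be computed
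on $\Rbar_A$. Multiplication by $t$ on a summand has cokernel
$A[[x]]/\langle x\rangle$, so its determinant is $x$ times a unit. Hence $D(x)$ is
$x^d$ times a unit, and $d>0$ because $R$ is singular. The same holds for
$D(x+a)$. Uniqueness of Weierstrass polynomials gives $(x+a)^d=x^d$, so $a=0$. By
symmetry $b=0$.
\end{proof}

In \cite[Theorem 4.2\,(1)]{CGL} both functors are asserted to have a semiuniversal
object in every characteristic. The next two examples show that the hypotheses
of (2) and (3) cannot be omitted.

\begin{example}\label{ex:bad}
Let $p=2$ and $f=y^4+x^5+x^2y^3$, a curve taken from \cite[Example 4.4]{CGL}. We
have $f_x=x^4$ and $f_y=x^2y^2$, so
\[
\langle f\rangle+\langle x,y\rangle\langle f_x,f_y\rangle
=\langle y^4\rangle+\langle x,y\rangle^5 .
\]
If $f+\eps g$ is equisingular, then $g$ lies in this ideal by Lemma \ref{lem:eq}.
So $\Dsec$ and $\Deq$ have tangent space zero. If either had a semiuniversal object,
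every equisingular deformation would be trivial.

However, $F=f+Tx^3y^2$ is equisingular over $K[[T]]$, with parametrization
$x=t^4/(1+Tt^2+t^3)$, $y=tx$. Suppose that $F=E\cdot f(\theta_1,\theta_2)$ for a
unit $E$ and an automorphism $\theta$. Then $f$ and $f_x$ vanish at $\theta(0)$, so
$\theta(0)=0$. Comparing terms of degree $4$ shows that the linear part of
$\theta_2$ is $cy$ for some $c$. If $\ell$ is the linear part of $\theta_1$, we get
$F\equiv E(0)(\ell^5+c^3\ell^2y^3)$ modulo
$\langle y^4\rangle+\langle x,y\rangle^6$. In characteristic $2$ the right side has
no term $x^3y^2$. So $F$ is not trivial, and neither functor has a semiuniversal
object.
\end{example}

\begin{example}\label{ex:sec}
Let $p=7$ and $f=y^3-x^7$, so that the characteristic is good. The family
$G=f+(T_1x^5+T_2x^6)y$ has a parametrization $(t^3,t^7\cdot\text{unit})$ and is
equisingular. The monomials $x^5y,x^6y$ are independent modulo the Tjurina ideal
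$\langle x^7,y^2\rangle$, and $\dim\Ties\le2$ by Example \ref{ex:lin}. So if $\Deq$
had a semiuniversal object, the map inducing $G$ from it would be an isomorphism,
and $G$ would be versal.

Let $\widetilde A=K[a,b]/\langle a^2,b^3\rangle$ and $F=f+ax^6y$. Modulo $b^2$, the
translation $x\mapsto x+b$ turns $F$ into $G$ with $(T_1,T_2)=(-ab,a)$. Versality
would give lifts $\tau_1,\tau_2\in\widetilde A$ of these values such that $F$ is
isomorphic to $f+gy$, where $g=\tau_1x^5+\tau_2x^6$. As
$F\in\langle y\rangle^3+\langle x,y\rangle^7$, we would have
\[
f+gy\in\langle y-h\rangle^3+\langle x-c,y-h\rangle^7
\]
for some $c\in\fm_{\widetilde A}$ and $h\in\fm_{\widetilde A}[[x]]$. Take the second
and the first derivative in $y$ and put $y=h$. This shows that $(x-c)^5$ divides $h$
and that $(x-c)^6$ divides $3h^2+g$. Hence $g=\tau_2(x-c)^6$, so $\tau_1=c\tau_2$ and
$c^2\tau_2=0$. The first equation gives $c\equiv-b$ modulo $\langle a,b^2\rangle$.
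Then $c^2\tau_2=ab^2\ne0$, a contradiction. So $\Deq$ has no semiuniversal object.
\end{example}

\section{The Weak Equisingularity Stratum}\label{sec:weak}

We come to the main theorem. This section is independent of Sections \ref{sec:par}
and \ref{sec:eq}.

Let $\eta$ be a deformation with section over $C\in\cA$, given by $F$. For a
$C$-algebra $A\in\cA$ put $R_A=A[[x,y]]/\langle F\rangle$. A \emph{weakly
equisingular deformation based in $\eta$} over $A$ is a deformation
$R_A\to\Rbar_A$ of the normalization, with sections, whose composite with
$A[[x,y]]\to R_A$ is equisingular \cite[Definition 6.1]{CGL}. The choice of
presentation of $R_A$ is irrelevant, since any two differ by a coordinate change.
Isomorphisms are required to be the identity on $R_A$. The isomorphism classes are
therefore the equisingular parametrizations of $F$ over $A$, up to
reparametrization.

\begin{theorem}\label{thm:weak}
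Let $C_\eta$ be the ring \eqref{eq:Ceta}, let $I_\eta$ be the kernel of
$C\to C_\eta$, and put $\Cwes=C/I_\eta$.
\begin{enumerate}
\item There is a weakly equisingular deformation based in $\eta$ over $C_\eta$ from
which every other one, over any $A$, is induced up to isomorphism by a unique
$C$-algebra map $C_\eta\to A$. In particular, $\eta$ determines $I_\eta$, and it
determines $C_\eta$ up to a unique isomorphism.
\item The extension $\Cwes\subset C_\eta$ is finite. In good characteristic it is an
equality. If $p>0$, there is a power $q$ of $p$ such that $z^q\in\Cwes$ for all
$z\in C_\eta$.
\item If $\eta'$ is isomorphic to the deformation induced from $\eta$ by a map
$C\to C'$, then $C'_{\eta'}\cong C'\,\widehat\otimes_C\,C_\eta$, and the universal
object for $\eta'$ is induced from the one for $\eta$.
\item $\dim C_\eta=\dim\Cwes\ge\dim C-\con_R$.
\item If $\eta$ is versal among deformations with section, then $C_\eta$ is regular,
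$I_\eta$ is prime, and equality holds in \textup{(4)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:dict}. Part (3) follows, because both rings
represent the same functor on $C'$-algebras.

(2) Number the entries $w_1,\dots,w_e$ of $w$ so that each point comes after those
preceding it. Let $D_k$ be the image of $C[[w_1,\dots,w_k]]$ in $C_\eta$. Then
$D_0=\Cwes$ and $D_e=C_\eta$. Let $w_k=w_S$, with $S$ consecutive to $Q$. The part
$H(u,v)$ of degree $m_Q$ of $F_Q$ has coefficients in $D_{k-1}$. Over $C_\eta$,
Lemma \ref{lem:eq} splits it into linear factors. The branches through $S$
contribute unit multiples of $v-(\beta_S+w_k)u$, and the others have different
tangents modulo the maximal ideal. So in $C_\eta[[z]]$
\[
H(1,\beta_S+z)=\text{unit}\cdot(z-w_k)^n,\qquad n=\sum_{i\in\Lambda_S}m_{Q,i}\ge1 .
\]
The left side has a Weierstrass polynomial over $D_{k-1}$. By uniqueness it equals
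$(z-w_k)^n$. Hence $D_k=D_{k-1}[w_k]$ is finite over $D_{k-1}$.

If $p>0$, write $n=qn'$ with $q$ a power of $p$ and $p\nmid n'$. One coefficient of
$(z-w_k)^n=(z^q-w_k^q)^{n'}$ is $-n'w_k^q$. So the $q$-th power of $w_k$, and hence
of every element of $D_k$, lies in $D_{k-1}$. The product of these $q$ over all $k$
has the required property. The assertion in good characteristic is Lemma
\ref{lem:good}.

(4) The equality follows from finiteness. The ring $C_\eta$ is obtained from $C$ by
adding $e$ variables and $N$ equations. So the inequality follows from Krull's
principal ideal theorem and \eqref{eq:con}.

(5) The ring $C$ is regular, since deformations with section are unobstructed. Let
$\eta^+$ be the deformation $F+\sum s_jg_j$ over $C^+=C[[s_1,\dots,s_N]]$. By
\eqref{eq:solve}, its linear system expresses $s$ in terms of the other variables, so
\[
C^+_{\eta^+}\cong C[[w]] .
\]
The restriction of $\eta^+$ to $s=0$ is $\eta$. By versality, $\eta^+$ is induced
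from $\eta$ by a map $\rho:C\to C^+$ with $\rho(c)\equiv c$ modulo
$\langle s\rangle$. Extend $\rho$ to $C^+$ by $s\mapsto s$. The extension is the
identity on the graded ring of the ideal $\langle s\rangle$, so it is an
automorphism. Thus, up to an automorphism of the base, $\eta^+$ is induced from
$\eta$ by the inclusion $C\subset C[[s]]$. Now (3) gives
$C^+_{\eta^+}\cong C_\eta[[s]]$, and therefore
\[
C_\eta[[s_1,\dots,s_N]]\cong C[[w_1,\dots,w_e]] .
\]
So $C_\eta$ is regular of dimension $\dim C+e-N=\dim C-\con_R$. In particular it is a
domain, and $I_\eta$ is prime.
\end{proof}

A deformation with section is called \emph{weakly equisingular} if some injective
base change makes it equisingular. We deduce the following as in
\cite[Theorem 6.5]{CGL}.

\begin{corollary}
If $\eta$ is versal (resp.\ semiuniversal), then its restriction to $\Cwes$ is a
versal (resp.\ semiuniversal) weakly equisingular deformation. Its base is integral
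of dimension $\dim C-\con_R$ and has a smooth, finite, purely inseparable cover. In
good characteristic the base itself is smooth.
\end{corollary}

\begin{proof}
The restriction is weakly equisingular because $\Cwes\subset C_\eta$. Suppose that
$\psi:C\to A$ induces a deformation which becomes equisingular over $A'\supset A$.
Then $C\to A'$ factors through $C_\eta$, so $\psi$ kills $I_\eta$. Hence the maps
supplied by the versality of $\eta$ factor through $\Cwes$. The rest is Theorem
\ref{thm:weak}.
\end{proof}

\begin{example}
For the cusp, take $F=y^2-x^3+ax+by+cx^2+dxy$. The conditions at $P$ are $a=b=0$. At
the next point the virtual transform is $(y+w)^2+d(y+w)+c-x$, which gives
$w^2+dw+c=0$. The satellite point gives $2w+d=0$, and the condition at $Q_1$
determines the last unknown. So $C_\eta=K[[w]]$ with $c=w^2$ and $d=-2w$. The subring
$\Cwes$ is $K[[w]]$ if $p\ne2$ and $K[[w^2]]$ if $p=2$.
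\end{example}

\end{document}
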